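\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\def\p{\partial}\def\na{\nabla}\def\e{\varepsilon}\def\om{\omega}
\def\Om{\Omega}\def\Ga{\Gamma}\def\ga{\gamma}\def\ka{\kappa}
\def\R{\mathbb R}\def\bu{{\bf u}}\def\bb{{\bf b}}\def\bw{\bm\omega}\def\one{{\bf 1}}

\begin{document}

\title{Optimal velocity decay and improved vorticity decay for axially symmetric D-solutions to the steady Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a smooth axially symmetric D-solution satisfies $|\bu|=o(r^{-1/2})$, where $r$ is the distance to the axis, whenever the force ${\bf f}$ and $r^2\curl{\bf f}$ are square integrable. This removes the logarithm from the estimates of Choe--Jin and Weng, and we show that the new rate is optimal in this class. We also raise the known decay exponents of the vorticity, from $\frac54$ to $\frac{13}{10}-\e$ for $\om_\theta$ and from $\frac98$ to $\frac{23}{20}-\e$ for $(\om_r,\om_z)$. When there is no force, we obtain $\frac75-\e$ and $\frac{13}{10}-\e$. No smallness is assumed.
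\end{abstract}

\section{Introduction and main results}

This paper concerns the behavior at infinity of smooth solutions of
\begin{equation}\label{sns}
(\bu\cdot\na)\bu+\na p-\Delta\bu={\bf f},\qquad \dv\bu=0\quad\text{in }\R^3,\qquad
\lim_{|x|\to\infty}\bu(x)=0,
\end{equation}
with $\na\bu\in L^2(\R^3)$. Such D-solutions were constructed by Leray \cite{leray}. For large data their rate of decay is poorly understood; see \cite{galdi}. The question is tied to the Liouville problem, which asks whether ${\bf f}=0$ forces $\bu=0$. The answer is affirmative for axially symmetric flows without swirl \cite{knss,kpr15}, and under various decay assumptions; see \cite{lee,wy} for recent ones.

We use cylindrical coordinates $(r,\theta,z)$ and assume that $\bu=u_r{\bf e}_r+u_\theta{\bf e}_\theta+u_z{\bf e}_z$ and ${\bf f}$ are axially symmetric, that is, their components depend only on $(r,z)$. The components of $\bw=\curl\bu$ are
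\[
\om_r=-\p_zu_\theta,\qquad \om_\theta=\p_zu_r-\p_ru_z,\qquad \om_z=r^{-1}\p_r(ru_\theta).
\]
Choe and Jin \cite{cj} obtained the first decay rates in $r$ by adapting the planar theory of Gilbarg and Weinberger \cite{gw}. Weng \cite[Theorem 1.1]{weng} improved them. Under the assumption
\begin{equation}\label{wforce}
\|{\bf f}\|_{H^{-1}}+\|{\bf f}\|_{H^1}+\|(r/\log r)^{1/2}f_\theta\|_{L^2}+\|r^2\curl{\bf f}\|_{L^2}<\infty,
\end{equation}
he proved that $|\bu|\le C(\log r/r)^{1/2}$, and that $\om_\theta$, $(\na u_r,\na u_z)$ and $(\om_r,\om_z,\na u_\theta)$ decay with any exponents below $\frac{19}{16}$, $\frac98$ and $\frac{67}{64}$ respectively. For ${\bf f}=0$, Carrillo, Pan and Zhang \cite{cpz} reached the exponents $\frac54$ and $\frac98$, and Wang and Yang \cite{wy} recently lowered the accompanying powers of the logarithm. The best bounds known to us are
\begin{gather*}
|\bu|\le Cr^{-\frac12}(\log r)^{\frac12},\qquad |\om_\theta|\le Cr^{-\frac54}(\log r)^{\frac34},\\
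|\na u_r|+|\na u_z|\le Cr^{-\frac54}(\log r)^{\frac54},\qquad |\om_r|+|\om_z|\le Cr^{-\frac98}(\log r)^{\frac98}.
\end{gather*}
Our first theorem improves all of them, for a class of forces containing \eqref{wforce}.

\begin{theorem}\label{main1}
Let $\bu$ be a smooth axially symmetric D-solution of \eqref{sns}, with ${\bf f}\in L^2(\R^3)$ axially symmetric and
$\|\na\bu\|_{L^2}+\|r^2\curl{\bf f}\|_{L^2}\le M$. Then
\begin{equation}\label{m11}
|\bu(r,z)|\le C(M)r^{-\frac12}\quad(r\ge1),\qquad \lim_{r\to\infty}r^{\frac12}\sup_z|\bu(r,z)|=0.
\end{equation}
Moreover, for every $\e>0$, all $r\ge r_0(M,\e)$ and all $z$,
\begin{align}
|\om_\theta|+|\na u_r|+|\na u_z|&\le C(M,\e)\,r^{-\frac{13}{10}+\e},\label{m12}\\
|\om_r|+|\om_z|+|\na u_\theta|&\le C(M,\e)\,r^{-\frac{23}{20}+\e}.\label{m13}
\end{align}
\end{theorem}

The velocity estimate cannot be improved by any factor that tends to zero.

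\begin{theorem}\label{main2}
Let $\lambda(r)>0$ tend to $0$ as $r\to\infty$. There is a smooth axially symmetric D-solution, with a force satisfying \eqref{wforce}, such that
\[
\limsup_{r\to\infty}\ \frac{r^{1/2}}{\lambda(r)}\sup_z|u_\theta(r,z)|=\infty .
\]
The same statement holds with $u_r$ or $u_z$ in place of $u_\theta$.
\end{theorem}

In the unforced case, which is the setting of \cite{cpz,wy}, we can go further.

\begin{theorem}\label{main3}
Let $\bu$ be a smooth axially symmetric D-solution of \eqref{sns} with ${\bf f}=0$. For every $\e>0$ there is $C=C(\bu,\e)$ such that, for $r\ge1$ and all $z$,
\begin{align}
|\om_\theta|+|\na u_r|+|\na u_z|&\le Cr^{-\frac75+\e},\label{m31}\\
|\om_r|+|\om_z|+|\na u_\theta|&\le Cr^{-\frac{13}{10}+\e}.\label{m32}
\end{align}
\end{theorem}

\begin{remark}
The construction behind Theorem \ref{main2} shows that no exponent larger than $\frac32$ is possible in \eqref{m12} or \eqref{m13}. We do not know whether $\frac32$ can be reached, and Theorem \ref{main3} does not settle the Liouville problem.
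\end{remark}

As in \cite{cpz}, we rescale the flow far from the axis and treat it as a planar problem. The bound \eqref{m11} then follows from Wente's inequality and the maximum principle for the head pressure. Combining a pressure bound with this maximum principle is an idea from the planar theory \cite{gw,amick,kpr19}. For the vorticity, the obstacle is that the swirl destroys the maximum principle for $\om_\theta/r$. We exclude concentrated peaks of $\om_\theta$ by a quantitative form of the Prandtl--Batchelor principle \cite{batchelor}, according to which a transported quantity is almost constant inside closed streamlines. Theorem \ref{main3} also uses the identity
\[
(\Delta-\bu\cdot\na)(r\om_\theta)=-2\p_z\big(p+\tfrac12|\bu|^2\big),
\]
in which the swirl enters only through the head pressure. We have not seen it used for this problem. We combine it with cut-off functions that depend on the head pressure, a device familiar from work on the Liouville problem, for example \cite{chae,lee}.

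Section \ref{pre} contains the rescaling and some lemmas on drift-diffusion operators. The three theorems are proved in Sections \ref{sec1}, \ref{sec2} and \ref{sec3}.

\section{Preliminary}\label{pre}

\subsection{The rescaled equations}

Axially symmetric functions are regarded as functions on $\Pi=\{(r,z):r>0\}$. Integrals, norms and areas $|O|$ refer to the measure $r\,dr\,dz$. We write $B_\rho$ for the disc of radius $\rho$ centered at $x_0=(1,0)$, and
\[
\Delta=\p_r^2+r^{-1}\p_r+\p_z^2,\qquad \na^\perp=(-\p_z,\p_r),\qquad
\{g,h\}=r^{-1}\na^\perp g\cdot\na h .
\]
We fix a smooth function $\vartheta:\R\to[0,1]$ with $\vartheta=0$ on $(-\infty,\frac12]$ and $\vartheta=1$ on $[1,\infty)$.

To study the point $(R,z_0)$, $R\ge1$, we replace $\bu,p,{\bf f}$ by $R^{1/2}\bu$, $Rp$, $R^{5/2}{\bf f}$, evaluated at $Rx+z_0{\bf e}_z$. We keep the same letters and call these the \emph{rescaled variables}. The velocity gradient is multiplied by $R^{3/2}$, and
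\[
(\bu\cdot\na)\bu+\na p=\nu(\Delta\bu+{\bf f}),\qquad \nu=R^{-1/2}.
\]
The norms $\|\na\bu\|_{L^2}$, $\|\bu\|_{L^6}$, $\|rf_\theta\|_{L^2}$ and $\|r^2\curl{\bf f}\|_{L^2}$ are unchanged, and all are at most $CM$. For the third one, note that $|\na(rf_\theta)|\le r|\curl{\bf f}|$. Hence, for almost every $z$, $rf_\theta$ has a limit as $r\to\infty$. The limit is zero because ${\bf f}\in L^2$, and Hardy's inequality gives $\|rf_\theta\|_{L^2}\le\|r^2\curl{\bf f}\|_{L^2}$. Therefore, in rescaled variables,
\begin{equation}\label{E}
E:=\|\bu\|_{H^1(B_{1/2})}+\|f_\theta\|_{H^1(B_{1/2})}+\|\curl{\bf f}\|_{L^2(B_{1/2})}\le CM,
\end{equation}
and $E\to0$ as $R\to\infty$, uniformly in $z_0$.

Write $\bb=(u_r,u_z)=r^{-1}\na^\perp\psi$, and set
\[
\Ga=ru_\theta,\qquad S=\Ga^2,\qquad \Om=\om_\theta/r,\qquad \zeta=r\om_\theta,\qquad Q=-p-\tfrac12|\bu|^2 .
\]
For $k=-1,0,1$ let $\phi_k=\nu^{-1}\psi+2kz$ and
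\[
L_k=\Delta-\{\phi_k,\cdot\}=\Delta-\nu^{-1}\bb\cdot\na+2kr^{-1}\p_r .
\]
The standard equations for these quantities take the form
\begin{gather}
L_{-1}\Ga=-rf_\theta,\qquad L_1\Om=-\nu^{-1}r^{-4}\p_zS-r^{-1}(\curl{\bf f})_\theta,\label{eq1}\\
L_0Q=-|\bw|^2+{\bf f}\cdot\bu-\nu\dv{\bf f},\qquad -\Delta\phi_k=\nu^{-1}(r^2\Om-2u_z).\label{eq2}
\end{gather}
The original variables correspond to $\nu=1$.

\subsection{Estimates independent of the drift}

For every smooth $\phi$, the drift in $\Delta-\{\phi,\cdot\}$ is divergence free. It disappears when an equation for $w$ is tested with a function of $w$ that vanishes on the boundary.

\begin{lemma}\label{sup}
Let $O\subset B_{1/2}$ be open, and let $w\in H^1_0(O)$ solve $\Delta w-\{\phi,w\}=g_1+\p_zg_2$. Then
\[
\|w\|_{L^\infty}\le C|O|^{1/2}\big(\|g_1\|_{L^2}+\|g_2\|_{L^\infty}\big),
\]
with $C$ independent of $\phi$.
\end{lemma}

\begin{proof}
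Let $N$ be the sum of the two norms and $A(t)=|\{w>t\}|$, $t\ge0$. The planar embedding $W^{1,1}_0\subset L^2$ gives $\|(w-t)_+\|_{L^2}\le CA(t)^{1/2}\|\na(w-t)_+\|_{L^2}$. Testing with $(w-t)_+$ we get $\|\na(w-t)_+\|_{L^2}\le CNA(t)^{1/2}$. Thus $(t'-t)A(t')^{1/2}\le CNA(t)$ for $t'>t$, and Stampacchia's iteration gives $A(CN|O|^{1/2})=0$. The same applies to $-w$.
\end{proof}

Following \cite{gw}, we also use the one-dimensional Sobolev inequality on circles. After integration in the radius it reads
\begin{equation}\label{circ}
\int_{\rho_1}^{\rho_2}\sup_{\p B_\rho}w^2\,d\rho\le C\|w\|_{L^2(B_{\rho_2})}\|w\|_{H^1(B_{\rho_2})},\qquad \tfrac1{16}\le\rho_1<\rho_2\le\tfrac12 .
\end{equation}

\subsection{Oscillation inside closed streamlines}

The next lemma bounds an oscillation by the integral of a Jacobian without absolute values, so that we can integrate by parts afterwards. Given $\alpha<\beta$, fix $\Theta\in C_c^\infty(\alpha,\beta)$ with
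\[
\int\Theta=1,\qquad |\Theta|\le C(\beta-\alpha)^{-1},\qquad |\Theta'|\le C(\beta-\alpha)^{-2}.
\]

\begin{lemma}\label{deg}
Let $D\subset\Pi$ be a simply connected domain and $h,\chi\in C^\infty(D)$, with $\operatorname{supp}\chi\cap\{\alpha\le h\le\beta\}$ compact. Let $x,y$ belong to a connected open set on which $\chi=1$, with $h(x)>\beta$ and $h(y)<\alpha$. Assume that neither the component of $x$ in $\{h>\beta\}$ nor that of $y$ in $\{h<\alpha\}$ is relatively compact in $D$. Then there is a polygonal domain $\Sigma\Subset D$ such that
\[
\Big|\int_\Sigma\Theta(h)\{\chi,h\}\Big|\ge1,
\]
and at each point of $\p\Sigma$ either $\chi\in\{0,1\}$ or $h\notin[\alpha,\beta]$.
\end{lemma}

\begin{proof}
Choose a compact $\mathcal K\subset D$ containing $\operatorname{supp}\chi\cap\{\alpha\le h\le\beta\}$, with $D\setminus\mathcal K$ connected. Go from $y$ to $x$ inside the open set where $\chi=1$, then to $D\setminus\mathcal K$ inside $\{h>\beta\}$, continue in $D\setminus\mathcal K$, and return to $y$ inside $\{h<\alpha\}$. This gives a closed polygon, which we take in general position, on which $\oint\chi\Theta(h)\,dh=1$. Each of its points satisfies the stated alternative.

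Split the polygon into finitely many simple loops. On each arc of a loop that lies in $\{\alpha<h<\beta\}$, $\chi$ is identically $0$ or identically $1$. So the integral over each loop is an integer, and one of these integers is nonzero. Apply Stokes' theorem to the interior $\Sigma$ of that loop.
\end{proof}

In our applications $\chi$ is locally of the form $\vartheta(g)$. Then $\Theta(h)\vartheta'(g)=0$ on $\p\Sigma$, and integration by parts produces no boundary terms.

\begin{lemma}\label{hom}
Let $\Delta h=\{\phi,h\}$ in a simply connected domain $D\subset\Pi$, and suppose $\int_D|\Delta\phi|\le s^2$. Let $P\Subset D$ be a component of $\{\phi>t\}$, and let $P'\subset P$ be a component of $\{\phi>t+\tau\}$, where $\tau>0$. Then
\[
\osc_{P'}h\le C\,\frac s\tau\,\osc_Ph .
\]
The same holds for components of $\{\phi<t\}$ and $\{\phi<t-\tau\}$.
\end{lemma}

\begin{proof}
We may assume that $t=0$, $\inf_Ph=0$, $\sup_Ph=1$ and $d:=\osc_{P'}h>0$. On $P$, test $\Delta\phi$ with $\min(\phi,\tau)$, and test the equation with $h\min(\phi,\tau)^2$. The drift term vanishes because the cut-off is a function of $\phi$. We get
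\[
\int_{P\cap\{\phi<\tau\}}|\na\phi|^2\le\tau s^2,\qquad \int_{P\cap\{\phi>\tau/2\}}|\na h|^2\le\frac{Cs^2}\tau .
\]
By the maximum principle, Lemma \ref{deg} applies to $h$ and $\chi=\vartheta(\phi/\tau)\one_P$, with $[\alpha,\beta]$ the middle third of $h(P')$. Substituting $\{\phi,h\}=\Delta h$ and integrating by parts,
\[
1\le C\int_{P\cap\{\tau/2<\phi<\tau\}}\Big(\frac{|\na\phi||\na h|}{d\tau^2}+\frac{|\na h|^2}{d^2\tau}\Big)\le\frac{Cs^2}{d^2\tau^2}.
\]
For sublevel sets, use $-\phi$ in the cut-off functions.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec1}

We work in rescaled variables. Constants may depend on $M$ and $\e$, but not on $R$ or $z_0$.

\subsection{The estimate for $\bu$}

\begin{lemma}\label{vel}
We have $|\bu|^2\le C(E^2+\nu E)$ in $B_{1/4}$.
\end{lemma}

\begin{proof}
Solving a Dirichlet problem for a stream function in $B_{1/2}$, we find a divergence-free meridional field with the same curl as $(f_r,f_z)$ and with $H^1$ norm at most $CE$. It differs from $(f_r,f_z)$ by a gradient, which we absorb into $p$. So we may assume $\dv{\bf f}=0$ and $\|{\bf f}\|_{H^1(B_{1/2})}\le CE$.

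Put $E_1=E^2+\nu E$. The momentum equation bounds $\na p$ in $H^{-1}(B_{1/2})$ by $CE_1$. After subtracting a constant, $\|p\|_{L^2(B_{1/2})}\le CE_1$. Moreover
\[
\Delta p=2(\p_ru_r\,\p_zu_z-\p_zu_r\,\p_ru_z)-2r^{-2}u_r^2+r^{-1}\p_r(u_\theta^2).
\]
Let $p_1\in H_0^1(B_{1/2})$ solve $(\p_r^2+\p_z^2)p_1=2(\p_ru_r\,\p_zu_z-\p_zu_r\,\p_ru_z)$. Wente's inequality \cite{wente,bc} states that
\[
\|p_1\|_{L^\infty}+\|\na p_1\|_{L^2}\le C\|\na u_r\|_{L^2(B_{1/2})}\|\na u_z\|_{L^2(B_{1/2})}.
\]
Hence $\|\Delta(p-p_1)\|_{L^{3/2}(B_{1/2})}\le CE^2$, and interior estimates give $|p|\le CE_1$ in $B_{3/8}$.

By \eqref{circ} there is $\rho\in(\frac14,\frac38)$ such that $|\bu|\le CE$ on $\p B_\rho$, so $Q\ge-CE_1$ there. By \eqref{eq2}, $L_0Q\le{\bf f}\cdot\bu$, and $\|{\bf f}\cdot\bu\|_{L^2(B_{1/2})}\le CE^2$. The maximum principle and Lemma \ref{sup} give $Q\ge-CE_1$ in $B_\rho$. Since $|\bu|^2=-2Q-2p$, the lemma follows.
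\end{proof}

Together with \eqref{E}, this proves \eqref{m11}. It also gives
\begin{equation}\label{ens}
\|L_1\Om\|_{L^2(B_{1/4})}\le C\nu^{-1},\qquad \|\Om\|_{H^1(B_{1/5})}^2\le C\nu^{-1}.
\end{equation}
The first bound comes from \eqref{eq1}. The second follows by testing \eqref{eq1} with $\Om$ times the square of a cut-off function.

\subsection{The estimate for $\om_\theta$}

\begin{proposition}\label{peak}
Let $0<\e<\frac1{10}$ and $K=\nu^{-2/5-\e}$. If $\nu\le\nu_0(M,\e)$, then $|\Om(x_0)|\le2K$.
\end{proposition}

\begin{proof}
Reflection in $z$ changes the sign of $\Om$, so suppose that $\Om(x_0)>2K$. For $c\in[K,2K]$ let $O(c)$ be the component of $x_0$ in $\{\Om>c\}$. Then $O(K)\subset B_{1/6}$, since otherwise \eqref{circ} and \eqref{ens} would give $K^2\le C\nu^{-1/2}$. By \eqref{E}, $|O(K)|\le CK^{-2}$.

\medskip\noindent{\bf Claim.} {\it Let $K\le c_0\le\frac32K$, $c_j=c_0+j\e K/8$ and $O_j=O(c_j)$. If $|O_0|\le a$, where $\nu^{2+\e}K^2\le a\le CK^{-2}$, then $|O_4|\le\nu^\e a$.}
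\medskip

Applying the Claim at most $1/\e$ times, we find $c\le\frac32K$ with $|O(c)|\le\nu^{2+\e}K^2$. Lemma \ref{sup} and \eqref{ens} then give $\Om(x_0)-c\le C\nu^{\e/2}K$, a contradiction.

To prove the Claim, put
\[
\phi=\phi_1,\qquad \ka=\frac{a^{1/2}}{\nu K},\qquad s=K^{1/2}\ka^{3/4}.
\]
Then $s^2=(a\ka)^{1/2}/\nu$, $\nu^{\e/2}\le\ka\le C\nu^{-1}K^{-2}$ and $s\ge\max(1,\ka)$.

{\bf Step 1. Energy bounds.} By \eqref{ens}, and by testing $L_1\Om$ with $\min(\Om-c_0,K)$ on $O_0$,
\begin{equation}\label{kap}
\int_{O_0}|L_1\Om|\le CK\ka,\qquad \int_{O_0\cap\{\Om<2K\}}|\na\Om|^2\le CK^2\ka .
\end{equation}
Thus the functions $\chi_j=\vartheta\big(\frac{\Om-c_j}{c_{j+1}-c_j}\big)\one_{O_j}$, $j=1,2$, satisfy $\int|\na\chi_j|^2\le C\ka$. By the coarea formula there is a regular value $c\in(c_0,c_1)$ such that $\p O(c)$ has length at most $C(a\ka)^{1/2}$. Let $D$ be the interior of the outer boundary curve of $O(c)$. Then $O_1\Subset D\subset B_{1/6}$. The isoperimetric inequality, \eqref{eq2} and Lemma \ref{vel} give
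\begin{equation}\label{Dbd}
|D|\le Ca\ka,\qquad \int_D|\Delta\phi|\le Cs^2,\qquad \ka^{1/2}\|\na\phi\|_{L^2(O_0)}\le Cs^2 .
\end{equation}
By Lemma \ref{sup}, also $|\Om|\le C\nu^{-1}$ in $D$.

{\bf Step 2. Most streamlines through $O_2$ are closed.} Let $t_+$ be the supremum of those $t$ for which some component of $D\cap\{\phi>t\}$ meets $O_2$ and is not relatively compact in $D$. Let $t_-$ be the infimum of those $t$ with the same property for $D\cap\{\phi<t\}$. We show that $d:=t_+-t_-\le Cs$.

If $d>0$, apply Lemma \ref{deg} with $h=\phi$, $\chi=\chi_1$ and $[\alpha,\beta]$ the middle third of $[t_-,t_+]$. Substitute $\{\phi,\Om\}=\Delta\Om-L_1\Om$ and integrate the term $\Delta\Om$ by parts. By \eqref{kap} and \eqref{Dbd},
\[
1\le C\Big(\frac\ka d+\frac{\ka^{1/2}\|\na\phi\|_{L^2(O_0)}}{d^2}\Big)\le C\Big(\frac sd+\frac{s^2}{d^2}\Big),
\]
as required. After adding a constant to $\psi$, every component of $D\cap\{|\phi|>Cs\}$ that meets $O_2$ is therefore relatively compact in $D$.

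{\bf Step 3. $\Om$ is almost constant inside closed streamlines.} Choose $\tau\in[\nu^{-\e}s,2\nu^{-\e}s]$ so that $\pm\tau$ and $\pm\tau/2$ are regular values of $\phi$. Let $P$ be a component of $D\cap\{|\phi|>\tau\}$ that meets $O_2$. We show that
\begin{equation}\label{oscP}
\osc_P\Om\le C(\nu^{5\e}K+1)=o(K).
\end{equation}
Let $D'\Subset D$ be the component of $\{|\phi|>\tau/2\}$ containing $P$, with its holes filled.

Let $h$ solve $L_{-1}h=0$ in $D$ with $h=\Ga$ on $\p D$. Then $|h|\le C$, and $|\Ga-h|\le C|D|^{1/2}$ by Lemma \ref{sup}. In $D$ we have $|\phi_{-1}-\phi|\le1$ and $\Delta\phi_{-1}=\Delta\phi$. So we may apply Lemma \ref{hom} $n=\lceil2/\e\rceil$ times, with equally spaced levels of $|\phi_{-1}|$ between $\tau/4$ and $\tau/3$. This reduces the oscillation of $h$ by the factor $(Cn\nu^\e)^n\le\nu$. Using the maximum principle in the holes, we get $\osc_{D'}h\le C\nu$. Hence
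\[
\osc_{D'}S\le C(|D|^{1/2}+\nu).
\]
Next let $h'$ solve $L_1h'=0$ in $D'$ with $h'=\Om$ on $\p D'$. In \eqref{eq1} write $r^{-4}\p_zS=\p_z\big(r^{-4}(S-\inf_{D'}S)\big)$. Lemma \ref{sup} yields
\[
|\Om-h'|\le C(\nu^{-1}|D|+1)\le C(\nu^{-2}K^{-4}+1)=C(\nu^{5\e}K+1).
\]
Since $|h'|\le C\nu^{-1}$, another $n$ applications of Lemma \ref{hom}, between the levels $3\tau/4$ and $\tau$ of $|\phi|$, give $\osc_Ph'\le C$. This proves \eqref{oscP}.

{\bf Step 4. The area of $O_4$.} By \eqref{eq2}, $-\Delta\phi\ge K/(2\nu)$ at every point of $D$ where $\Om\ge K$. By \eqref{oscP}, this holds throughout each component $P$ from Step 3. So $\phi$ has no interior minimum in $P$, and consequently $\phi\ge-\tau$ on $O_2$. Also by \eqref{oscP}, every component $P$ of $\{\phi>\tau\}$ that meets $O_4$ satisfies $\overline P\subset O_3$.

The function $g=\min(\phi,\tau)+2\tau$ satisfies $\tau\le g\le3\tau$ in $O_2$, and $m=-\Delta g$ is a nonnegative measure there. It equals $-\Delta\phi$ on $\{\phi<\tau\}$, and $m(\p P)=-\int_P\Delta\phi$ for the components just mentioned. Thus $m(O_3)\ge K|O_4|/(2\nu)$. On the other hand,
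\[
\frac{m(O_3)}{3\tau}\le\int\frac{\chi_2^2}g\,dm=\int\na g\cdot\na\frac{\chi_2^2}g\le\int|\na\chi_2|^2\le C\ka .
\]
Since $a=\nu^2K^2\ka^2$, we conclude that
\[
\frac{|O_4|}a\le\frac{C\tau}{\nu K^3\ka}\le C\nu^{-1-\e}K^{-5/2}\ka^{-1/4}\le C\nu^{11\e/8}\le\nu^\e .\qedhere
\]
\end{proof}

\subsection{Estimates for $\na\bu$}

\begin{lemma}\label{grad}
Let $0<k<k'$, and suppose that $|\Om|\le CR^k$ in $B_{1/4}$. Then $|\na\bb|\le CR^{k'}$ in $B_{1/8}$.
\end{lemma}

\begin{proof}
By \eqref{ens} and elliptic regularity, $\|\Om\|_{H^2(B_{1/6})}\le C\nu^{-3/2}$. Interior estimates for $\Delta\psi-2r^{-1}\p_r\psi=-r^2\Om$ give, for $2<q<\infty$,
\[
\|\na\bb\|_{L^q(B_{1/8})}\le C_qR^k,\qquad \|\na\bb\|_{W^{1,q}(B_{1/8})}\le C_q\nu^{-3/2}.
\]
Now use $\|w\|_{L^\infty}\le C_q\|w\|_{L^q}^{1-2/q}\|w\|_{W^{1,q}}^{2/q}$ with $q$ large.
\end{proof}

To estimate $\na\Ga$, we pass to a frame moving with the flow. In the situation of Lemma \ref{grad}, put $\ell^2=\nu R^{-k'}$. Let $\dot X=R^{-k'}\bb(X)$ with $X(0)=x_0$, and write
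\[
\tilde h(y,t)=h(X(t)+\ell y),\qquad |y|<2,\quad -1\le t\le0 .
\]
For large $R$ these points lie in $B_{1/8}$. With $\Delta_y$ the planar Laplacian,
\begin{equation}\label{frame}
-\ell^2\widetilde{L_jh}=(\p_t-\Delta_y+V_j\cdot\na_y)\tilde h,\qquad |V_j|+|\na_yV_j|\le C,
\end{equation}
where $V_j=\ell\nu^{-1}(\bb(X+\ell y)-\bb(X))-(2j+1)\ell r^{-1}{\bf e}_r$.

\begin{proof}[Proof of Theorem \ref{main1}]
We have already proved \eqref{m11}. Proposition \ref{peak} applies at every point far from the axis, so Lemma \ref{grad} holds for every $k'>\frac15$. This gives \eqref{m12}.

By \eqref{eq1} and \eqref{frame}, the bounded function $\tilde\Ga$ solves a parabolic equation with bounded drift. The right-hand side is bounded in $L^6$, by \eqref{E}. Interior $W^{2,1}_6$ estimates give $|\na_y\tilde\Ga(0,0)|\le C$, that is,
\[
|\na\Ga(x_0)|\le C\ell^{-1}=CR^{\frac14+\frac{k'}2}.
\]
Since $\frac32-\frac14-\frac1{10}=\frac{23}{20}$, we obtain \eqref{m13}.
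\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec2}

Gavrilov \cite{gav} constructed a nonzero smooth axially symmetric solution $({\bf U},P)$ of the steady Euler equations that is supported in a small neighborhood of a circle around the axis. None of its velocity components vanishes identically. Indeed, if $U_r\equiv0$ or $U_z\equiv0$, then both vanish by incompressibility, so $\p_z(U_\theta^2)=0$ and ${\bf U}=0$. If $U_\theta\equiv0$, integration of the radial equation gives $\iint r^{-1}U_r^2\,dr\,dz=0$.

After a dilation and a translation in $z$, we may assume that $U_\theta(1,0)\ne0$. Choose $R_j\to\infty$ so that $\lambda(R_j)\le4^{-j}$ and the supports of $({\bf U},P)(\cdot/R_j)$ are disjoint subsets of $\{r>2\}$. Set
\[
\bu=\sum_j2^{-j}R_j^{-1/2}{\bf U}(x/R_j),\qquad p=\sum_j4^{-j}R_j^{-1}P(x/R_j),\qquad {\bf f}=-\Delta\bu .
\]
The sums are locally finite and $(\bu,p)$ solves the Euler equations, so \eqref{sns} holds. By scaling, the $j$th term contributes at most $C2^{-j}$ to $\|\na\bu\|_{L^2}$ and to each norm in \eqref{wforce}, even if $H^{-1}$ is read as the homogeneous space. Finally,
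\[
R_j^{1/2}|u_\theta(R_j,0)|/\lambda(R_j)\ge2^j|U_\theta(1,0)|\to\infty .
\]
The other two components are treated in the same way.\qed

\section{Proof of Theorem \ref{main3}}\label{sec3}

Let ${\bf f}=0$ and $\bu\not\equiv0$. Constants may now depend on $\bu$. We use the original variables until Subsection \ref{last}.

The pressure can be normalized so that $p\in L^3(\R^3)$, and then $\bu$, $\na\bu$ and $p$ tend to zero at infinity \cite[Theorem X.5.1]{galdi}. The $L^3$ norm of $p$ is invariant under our rescaling, so no constant needs to be subtracted in the proof of Lemma \ref{vel}. That proof, and the maximum principle for $L_0Q=-|\bw|^2$, give
\begin{equation}\label{basic}
0<Q\le C(1+r)^{-1},\qquad S\le C\min(r,r^2).
\end{equation}
Testing the equation for $Q$ with $\min((Q-s)_+,h)$, we get
\begin{equation}\label{flux}
\int_{\{s<Q<s+h\}}|\na Q|^2\le h\int|\bw|^2\le Ch\qquad(s\ge0,\ h>0).
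\end{equation}
In particular, $H_s:=(s^{-1}|\bw|^2+s^{-2}|\na Q|^2)\one_{\{Q\le2s\}}$ satisfies $\int H_s\le C/s$.

\subsection{An equation for $r\om_\theta$}

The meridional part of $\na Q=\nu\curl\bw-\bu\times\bw$ is
\begin{equation}\label{lamb}
r^2\na Q+\tfrac12\na S=\zeta\na\psi+\nu r\na^\perp\zeta .
\end{equation}
Taking the planar curl eliminates $S$. With $\nu=1$ we obtain
\begin{equation}\label{zeta}
L_0\zeta=2\p_zQ .
\end{equation}

\begin{lemma}\label{zq}
If $|\zeta|\le Cr^{-\mu}$ for some $\mu>0$, then $|\zeta|\le CQ^\ga$ with $\ga=\frac{3\mu}{2+4\mu}$.
\end{lemma}

\begin{proof}
Both $\zeta$ and $Q$ tend to zero at infinity, and $\zeta=0$ on the axis. If $\pm\zeta-AQ^\ga$ is positive somewhere, it has a positive maximum off the axis. At that point, by \eqref{zeta},
\[
0\ge-2|\na Q|+A\ga Q^{\ga-1}r^{-2}\zeta^2+A\ga(1-\ga)Q^{\ga-2}|\na Q|^2 .
\]
This implies $A^2\zeta^2\le Cr^2Q^{3-2\ga}$. At the same point $Q\le(|\zeta|/A)^{1/\ga}$ and $r\le C|\zeta|^{-1/\mu}$. Hence $A^{3/\ga}\le C|\zeta|^{3/\ga-4-2/\mu}=C$, which fails for large $A$.
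\end{proof}

\subsection{The swirl on the superlevel sets of $Q$}

\begin{lemma}\label{swirl}
Suppose $|\zeta|\le CQ^{\ga_0}$, and let $0<\ga<\ga_0\le\frac13$. For $0<s<\frac12$, the oscillation of $S$ on each component of $\{Q>s\}$ is at most $Cs^{\ga-1}$, and
\begin{equation}\label{gradS}
\int_{\{Q\ge s\}}|\na S|^2\le Cs^{2\ga-3}.
\end{equation}
Moreover, there is a smooth function $W_s$ with $0\le W_s\le C$ and
\begin{equation}\label{Ws}
-L_1W_s\ge s^{-1}|\bw|^2\one_{\{Q\le2s\}}+\big(s^{2-2\ga}|\na S|^2+s^{1-\ga}|\na\Ga|^2\big)\one_{\{Q\ge s\}}-Cr^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma(s)$ be $1$ plus the supremum of the oscillations of $S$ on the components of $\{Q>s\}$. It is nonincreasing, and $\sigma(s)\le C/s$ by \eqref{basic}.

{\bf Step 1. An energy estimate for $S$.} Let $\chi=\vartheta(Q/s)$. Let $Z\ge0$ differ from $S$ by a constant on each component of $\{Q>s/4\}$. We have $L_{-1}S=2|\na\Ga|^2$ and $|\na\chi|^2+|L_0\chi^2|\le CH_s$. The product rule and Young's inequality give, for $k=0,1$,
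\begin{equation}\label{prod}
L_k(\chi^2Z^2)\ge\chi^2\big(|\na S|^2+4Z|\na\Ga|^2\big)-CZ^2\big(r^{-2}\chi^2+H_s\big).
\end{equation}
Take $Z=S-\inf S$ on each component, so that $Z\le C\sigma(s/4)\min(1,r)$. Since $\chi$ is supported in $\{r\le C/s\}$, on that set $\chi(r,z)^2\le\log\frac C{sr}\int_0^\infty|\p_r\chi(t,z)|^2\,t\,dt$. Therefore $\int\chi^2\min(1,r^{-2})\le Cs^{-1}\log^2(1/s)$. Integrating \eqref{prod} with $k=0$ over $\R^3$, we find
\begin{equation}\label{cacc}
\|\na S\|_{L^2(\{Q\ge s\})}\le Cs^{-1/2}\sigma(s/4)\log(1/s).
\end{equation}

{\bf Step 2. An energy estimate for the vorticity.} Put
\[
\Lambda=\sigma(s/16)\log(1/s),\quad \rho^2=\frac\Lambda s,\quad a=\frac{\rho^2}{r^2+\rho^2},\quad \xi=a\zeta,\quad Y=\frac S{2\rho^2}-Q .
\]
On $A=\{s/4\le Q\le2s\}$ we have $|\xi|\le|\zeta|\le Cs^{\ga_0}$. By \eqref{flux} and \eqref{cacc},
\[
\|\na Q\|_{L^2(A)}+\rho^{-2}\|\na S\|_{L^2(A)}+\|\na Y\|_{L^2(A)}\le Cs^{1/2}.
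\]
Also $|\xi|\le\rho|\bw|$ and $|\zeta\na a|\le2|\bw|$ everywhere. Let ${\bf J}=\xi\bb-\na\xi+\zeta\na a$. Then \eqref{lamb} says that $r{\bf J}=\rho^2(\na^\perp Q+a\na^\perp Y)$. With $\dv$ the three-dimensional divergence, it follows that
\begin{equation}\label{J}
\dv{\bf J}=2a^2\p_zY,\qquad {\bf J}\cdot\na Y=\tfrac12\{Q,S\}.
\end{equation}
Let $\eta$ be a fixed smooth function of $Q/s$, supported in $A$ and equal to $1$ on $A'=\{s/2\le Q\le s\}$. Test the first equation in \eqref{J} with $\eta^2\xi$. In the drift term $\int\xi^2\bb\cdot\na\eta^2$, substitute $\bb\cdot\na\eta^2=\Delta\eta^2-L_0\eta^2$ and integrate the Laplacian by parts. This gives
\begin{equation}\label{xi}
\int_{A'}|\na\xi|^2\le C\int_A\big(\xi^2H_s+|\bw|^2+|\xi||\na Y|\big)\le C\big(s^{2\ga_0-1}+\Lambda^{1/2}\big).
\end{equation}

{\bf Step 3. The oscillation of $S$.} Let $d>0$ be the oscillation of $S$ on a component of $\{Q>s\}$, so $d\le C\Lambda$. Let $[\alpha,\beta]$ be the middle third of the range of $S$ on that component. Since $\alpha>0$, the set $\operatorname{supp}\chi\cap\{\alpha\le S\le\beta\}$ is compact in $\Pi$. No component of $\{S>\beta\}$ or $\{S<\alpha\}$ is relatively compact in $\Pi$. Otherwise $\Ga$ would be constant on its outer boundary, and hence inside, by the maximum principle.

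Lemma \ref{deg} now gives $|\int_\Sigma\varphi\{Q,S\}|\ge1$, where $\varphi=s^{-1}\Theta(S)\vartheta'(Q/s)$. This function vanishes on $\p\Sigma$, is supported in $A'$, and satisfies
\[
|\varphi|\le\frac C{ds},\qquad \|\na\varphi\|_{L^2}\le\frac C{ds}\cdot\frac\Lambda{d\,s^{1/2}} .
\]
By \eqref{J},
\[
\tfrac12\{Q,S\}=\xi\Delta Y-\xi L_0Y-(\na\xi-\zeta\na a)\cdot\na Y .
\]
Since $L_0Y=|\bw|^2+\rho^{-2}(|\na\Ga|^2+r^{-1}\p_rS)$ and $|\na\Ga|\le r|\bw|$, we have
\[
|\xi L_0Y|\le|\zeta||\bw|^2+\rho^{-2}|\bw||\na S| .
\]
Integrating the term $\xi\Delta Y$ by parts and using \eqref{xi}, we get $ds\le C(s^{1/2}\Lambda^{1/4}+s^{\ga_0}\Lambda/d)$. Therefore
\[
\sigma(s)\le Cs^{-1/2}\Lambda^{1/4}+C(s^{\ga_0-1}\Lambda)^{1/2}.
\]
Suppose $\sigma(s)\le Cs^{-k}$, with $k\ge1-\ga_0\ge\frac23$. Then $\frac12+\frac k4\le\frac12(k+1-\ga_0)$, so $\sigma(s)\le Cs^{-k'}$ for every $k'>\frac12(k+1-\ga_0)$. Starting from $k=1$, we reach any exponent larger than $1-\ga_0$ in finitely many steps. This proves the oscillation bound, and \eqref{gradS} follows from \eqref{cacc}.

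{\bf Step 4. The function $W_s$.} Take $Z=S-\inf S+s^{\ga-1}$ on each component of $\{Q>s/4\}$, so that $s^{\ga-1}\le Z\le Cs^{\ga-1}$. Set
\[
W_s=C_1(1-e^{-Q/s})-s^{2-2\ga}\chi^2Z^2 .
\]
We have $-L_1(1-e^{-Q/s})\ge\frac12e^{-2}H_s-2r^{-2}$. For large $C_1$ the function $W_s$ is nonnegative, and \eqref{Ws} follows from \eqref{prod} with $k=1$.
\end{proof}

\subsection{Improved decay of the vorticity}\label{last}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\mu_*$ be the supremum of those $\mu>0$ for which $|\zeta|\le Cr^{-\mu}$. By Theorem \ref{main1}, $\mu_*\ge\frac3{10}$. Suppose that $\mu_*<\frac25$. Then $\ga_*=\frac{3\mu_*}{2+4\mu_*}<\frac13$ and
\[
\frac{2\ga_*}{1+2\ga_*}=\frac{3\mu_*}{1+5\mu_*}>\mu_* .
\]
So we can choose $0<\ga<\ga_*$, $\mu>\mu_*$, $\delta\in(\mu-\mu_*,\frac15)$ and an integer $N\ge1$ such that
\begin{equation}\label{par}
\mu<\frac{2\ga}{1+2\ga},\qquad \delta+2^{-N}<4-10\mu .
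\end{equation}
By Lemma \ref{zq}, $|\zeta|\le CQ^\ga$, and Lemma \ref{swirl} applies with this $\ga$.

We pass to the rescaled variables at $(R,z_0)$, with $R$ large, and put $K=R^{1/2-\mu}$. It suffices to rule out $\Om(x_0)>3K$. By reflection, this gives $|\zeta|\le Cr^{-\mu}$ in the original variables, which contradicts $\mu>\mu_*$. So assume $\Om(x_0)>3K$.

Let $B=B_{1/5}$ and $O=B\cap\{\Om>K\}$. Then $|O|\le CK^{-2}$, and $\Om\le CR^\delta K$ in $B$. On $O$, the original function $Q$ lies between $s_0=cR^{-\mu/\ga}$ and $\frac14$. Below, a \emph{subsolution} is a nonnegative continuous $w\in H^1(B)$ with $L_1w\ge0$ on $\{w>0\}$. Such functions satisfy the maximum principle and Caccioppoli's inequality.

{\bf Step 1. A subsolution.} Let $W=\sum s^{\ga-1/2}W_s$, summed over $s=2^js_0<\frac12$ with $j\ge0$, and regard $W$ as a function of the rescaled point. Then $0\le W\le Cs_0^{\ga-1/2}$. By \eqref{Ws} and \eqref{eq1}, in $B$,
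\[
-L_1W+Cs_0^{\ga-1/2}\ge\nu^{-1}|\bw||\na S|\one_O\ge cK|L_1\Om|\one_O .
\]
Let $v\in H_0^1(B)$ solve $-L_1v=|L_1\Om|\one_O$. The maximum principle and Lemma \ref{sup} give $0\le v\le Cs_0^{\ga-1/2}/K$. This is $o(K)$, by the first inequality in \eqref{par}. Hence
\[
w_0=K^{-1}(\Om-K-v)_+
\]
is a subsolution that vanishes outside $O$, with $w_0(x_0)\ge1$ and $w_0\le CR^\delta$.

{\bf Step 2. Localization in $Q$.} Put $\rho_n=\frac1{16}(1+\frac nN)$. For $n\le N$ we construct subsolutions $w_n\le w_0$ such that $\sup_{B_{\rho_n}}w_n\ge2^{-n}$ and the oscillation of $Q$ on $O_n=\{w_n>0\}$ is at most $h_n$, where
\[
h_0=C,\qquad h_{n+1}=CR^{\delta/2}K^{-1}h_n^{1/2}.
\]
Note that $h_n\le C$, because $\delta<\frac15$. The case $n=0$ follows from \eqref{basic}.

Given $w_n$, let $\lambda=c_1K^2/h_n$, with $c_1$ small depending on $N$. For every $q\in Q(O_n)$ we have on $O_n$
\[
\lambda L_1(Q-q)^2\le g:=C\lambda\big(|\na Q|^2+h_n|\bw|^2+h_n^2\big).
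\]
Inequality \eqref{flux} is invariant under the rescaling, so $\int_{O_n}g\le Cc_1K^2$. Let $V\in H_0^1(O_n)$ solve $-L_1V=g$, and extend it by zero. Then $V\ge0$, and $V_1=\min(V,1)$ satisfies
\[
\|V_1\|_{L^2}\le CK^{-1},\qquad \|\na V_1\|_{L^2}^2\le Cc_1K^2 .
\]
By \eqref{circ}, if $c_1$ is small and $R$ is large, then $V\le2^{-N}$ on some circle $\p B_\rho$ with $\rho_n<\rho<\rho_{n+1}$. By the maximum principle, this circle contains a point $x$ with $w_n(x)\ge2^{-n}$. The function
\[
w_{n+1}=\big(w_n-V-\lambda(Q-Q(x))^2\big)_+
\]
is a subsolution with $w_{n+1}(x)\ge2^{-n-1}$. Where it is positive, $\lambda(Q-Q(x))^2\le CR^\delta$. This completes the induction, and
\[
h_N\le CR^\delta K^{-2+2^{1-N}}\le CR^{\delta+2^{-N}+2\mu-1}.
\]

{\bf Step 3. The contradiction.} The maximum of $w_N$ on each circle $\p B_\rho$ with $\frac18<\rho<\frac16$ is at least $2^{-N}$. Also $w_N\le|\Om|/K$, so $\|w_N\|_{L^2}\le C/K$. By \eqref{circ} and Caccioppoli's inequality,
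\[
cK^2\le\|w_N\|^2_{H^1(B_{1/6})}\le C\int_Bw_N^2(1+\nu^{-1}|\bb|)\le CK^{-2}\big(1+\nu^{-1}\|\Om\bb\|_{L^2(O_N)}\big).
\]
By \eqref{lamb}, $|\Om\bb|\le C(|\na Q|+|\na S|+\nu|\na\zeta|)$. We estimate the three terms by \eqref{flux}, \eqref{gradS} and \eqref{ens} respectively, and obtain
\[
R^{3-8\mu}=\nu^2K^8\le C\big(h_N+R^{-3}s_0^{2\ga-3}+R^{-1/2}\big).
\]
Each term on the right is $o(R^{3-8\mu})$. For the first term this is the second inequality in \eqref{par}, for the second term it is the first inequality, and for the third it follows from $\mu<\frac25$. This contradiction shows that $\mu_*\ge\frac25$. So Lemma \ref{grad} holds for every $k'>\frac1{10}$, which proves \eqref{m31}.

{\bf Step 4. The remaining components.} By Lemma \ref{zq}, Lemma \ref{swirl} now holds for every $\ga<\frac13$. Take $s=R^{-6/5}$, and $\ga$ so close to $\frac13$ that $s^{1-\ga}\ge R^{-4/5-\e}$. Since $|\na\Ga|\le r|\bw|$, inequality \eqref{Ws} gives, in rescaled variables,
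\[
-L_1W_s\ge cR^{1/5-\e}|\na\Ga|^2-C\quad\text{in }B .
\]
Write this in the moving frame \eqref{frame} with $k'=\frac1{10}+\e$, and integrate against a cut-off function of $y$. As $W_s$ is bounded,
\[
\int_{-1}^0\int_{|y|<1}|\na_y\tilde\Ga|^2\,dy\,dt\le CR^{-1/5+\e}.
\]
Differentiating the equation for $\tilde\Ga$, we see that $\na_y\tilde\Ga$ solves a homogeneous heat system with bounded lower-order coefficients. Local boundedness for this system gives
\[
|\na\Ga(x_0)|^2\le C\ell^{-2}R^{-1/5+\e}=CR^{2/5+2\e}.
\]
Since $\frac32-\frac15=\frac{13}{10}$, this proves \eqref{m32}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{amick} C. J. Amick, On Leray's problem of steady Navier-Stokes flow past a body in the plane, Acta Math. 161 (1988), 71--130.
\bibitem{batchelor} G. K. Batchelor, On steady laminar flow with closed streamlines at large Reynolds number, J. Fluid Mech. 1 (1956), 177--190.
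\bibitem{bc} H. Brezis and J.-M. Coron, Multiple solutions of $H$-systems and Rellich's conjecture, Comm. Pure Appl. Math. 37 (1984), 149--187.
\bibitem{cpz} B. Carrillo, X. Pan and Q. S. Zhang, Decay and vanishing of some axially symmetric D-solutions of the Navier-Stokes equations, J. Funct. Anal. 279 (2020), 108504.
\bibitem{chae} D. Chae, Relative decay conditions on Liouville type theorem for the steady Navier-Stokes system, J. Math. Fluid Mech. 23 (2021), 21.
\bibitem{cj} H. J. Choe and B. J. Jin, Asymptotic properties of axis-symmetric D-solutions of the Navier-Stokes equations, J. Math. Fluid Mech. 11 (2009), 208--232.
\bibitem{galdi} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.
\bibitem{gav} A. V. Gavrilov, A steady Euler flow with compact support, Geom. Funct. Anal. 29 (2019), 190--197.
\bibitem{gw} D. Gilbarg and H. F. Weinberger, Asymptotic properties of steady plane solutions of the Navier-Stokes equations with bounded Dirichlet integral, Ann. Scuola Norm. Sup. Pisa (4) 5 (1978), 381--404.
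\bibitem{knss} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak, Liouville theorems for the Navier-Stokes equations and applications, Acta Math. 203 (2009), 83--105.
\bibitem{kpr15} M. Korobkov, K. Pileckas and R. Russo, The Liouville theorem for the steady-state Navier-Stokes problem for axially symmetric 3D solutions in absence of swirl, J. Math. Fluid Mech. 17 (2015), 287--293.
\bibitem{kpr19} M. Korobkov, K. Pileckas and R. Russo, On convergence of arbitrary D-solution of steady Navier-Stokes system in 2D exterior domains, Arch. Ration. Mech. Anal. 233 (2019), 385--407.
\bibitem{lee} J. Lee, Pointwise decay and Liouville-type theorems for the stationary Navier-Stokes equations in $\R^3$, arXiv:2612.40450.
\bibitem{leray} J. Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, J. Math. Pures Appl. 12 (1933), 1--82.
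\bibitem{wy} W. Wang and G. Yang, New decay estimates and Liouville type theorems for the 3D axisymmetric stationary Navier-Stokes equations, arXiv:2608.06040.
\bibitem{weng} S. Weng, Decay properties of axially symmetric D-solutions to the steady Navier-Stokes equations, J. Math. Fluid Mech. 20 (2018), 7--25; arXiv:1511.00752.
\bibitem{wente} H. C. Wente, An existence theorem for surfaces of constant mean curvature, J. Math. Anal. Appl. 26 (1969), 318--344.
\end{thebibliography}

\end{document}
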